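\documentclass[11pt]{article}
\usepackage{amssymb, mathtools, amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title{Granularity of codes and the redundancy of random oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every binary sequence can be recovered from a Martin-L\"of random one, but its
first $n$ bits may require about $n+\log n$ bits of the oracle. We ask whether
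this redundancy can be avoided when the decoder is allowed a bounded number of
guesses, or when the sequence is a left-c.e.\ real. Barmpalias and Liu recently
showed that guesses cannot make the redundancy bounded. We show that it remains
logarithmic, which is optimal up to a constant factor, and that this holds even
for oracles that are compressible by $o(\log n)$ bits. For left-c.e.\ reals and
a single guess we find the exact threshold: a computable nondecreasing
redundancy $g$ suffices if and only if $\sum_n 2^{-g(n)}$ converges. Both proofs
treat the decoder as a gambler whose capital comes in indivisible units.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}
A coder who must hide a message in a random stream cannot settle on her
codewords in advance, since any of them may later turn out to be compressible.
She has to keep spare codewords, and a spare codeword cannot be split between
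two messages. This is why coding into random sequences has an overhead.
\citet{Kuc85} and \citet{Gac86} proved that every sequence $X$ is computable
from a Martin-L\"of random $Y$. If $X\restr_n$ is obtained from
$Y\restr_{n+g(n)}$ for all $n$, the computation is said to have
\emph{redundancy} $g$. By \citet{BLT16} and \citet{BL18}, a computable
nondecreasing $g$ is enough for every $X$ exactly when
$\sum_n 2^{-g(n)}<\infty$.

The obstacle seems to vanish if codewords may be shared. Suppose that the decoder
is allowed $k$ guesses for each $X\restr_n$, or equivalently a bounded amount of
\emph{advice}. With redundancy zero this is the $rK$-reducibility of
\citet{DHL04}. The question whether every sequence is $rK$-reducible to a random
one, see \citet{RS05}, stood for two decades until \citet{BLiu26} answered it in
the negative. Since a constant redundancy can be absorbed into the advice, their
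theorem says that the redundancy has to be unbounded. This leaves room for any
rate of growth up to $\log n$. A second way around the obstacle is to restrict the
message. The natural candidates are the \emph{left-c.e.\ reals}, the limits of
increasing computable sequences of rationals, for which advice does remove all
redundancy. Our aim is to
\begin{equation}\label{aim}
\parbox{12cm}{find the redundancy that random oracles need when the decoder has
bounded advice, and when the message is left-c.e.\ but there is no advice.}
\end{equation}

{\bf Our contribution.}
The main result determines the order of growth in the first case.
\begin{equation}\label{infA}
\parbox{13cm}{\emph{Bounded advice:} there is a sequence that cannot be decoded
from any random oracle with a bounded number of guesses and redundancy
$o(\log n)$.}
\end{equation}
Redundancy $(1+\epsilon)\log n$ suffices even without advice, so \eqref{infA}
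is optimal up to a constant factor. It is also insensitive to small defects in
the oracle.
\begin{equation}\label{infB}
\parbox{13cm}{\emph{Nearly random oracles:} statement \eqref{infA} holds for all
oracles whose prefixes are compressible by only $o(\log n)$ bits. In particular,
no such oracle is an $rK$-upper bound of the sequence.}
\end{equation}
In the second case of \eqref{aim} we obtain the exact threshold.
\begin{equation}\label{infC}
\parbox{13cm}{\emph{Left-c.e.\ messages:} there is a left-c.e.\ real that no
random oracle computes with any redundancy $g$ such that
$\sum_n 2^{-g(n)}=\infty$.}
\end{equation}
Here and below redundancies are computable and nondecreasing.
Table~\ref{summary} shows the resulting picture: neither relaxation lowers the
order of the redundancy, although the two together eliminate it. We should be clear
about two limits. With advice we determine the order of the redundancy, but not the
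leading constant. Also, we do not decide whether every sequence is below a
random one in the weaker $K$-reducibility.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
& \emph{One guess} & \emph{Boundedly many guesses}\\
\midrule
All sequences & $\sum_n 2^{-g(n)}<\infty$ \ (known) & order $\log n$ \ (Theorem~\ref{advice})\\
Left-c.e.\ reals & $\sum_n 2^{-g(n)}<\infty$ \ (Theorem~\ref{lce}) & zero \ (known)\\
\bottomrule
\end{tabular}
\caption{The redundancy needed for decoding from a random oracle.}\label{summary}
\end{table}

{\bf Granular betting and oracle use.}
The link between redundancy $g$ and supermartingales whose values are multiples
of $2^{-g(n)}$ is due to \citet{BLT16}. They use it to produce a $\Delta^0_2$
sequence with the property in \eqref{infC}, by means of a strategy that keeps
reacting to the enumeration of the decoder. Closely related is the later work of
\citet{BF18} on saving with granular wagers, which builds on \citet{Teu14} and
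\citet{Per15}. There, when the granules have infinite sum, one strategy that is
\emph{fixed in advance} and stakes a single granule on outcome 1 is played against
every granular opponent. A fixed strategy can be compared with the decoder at the
strings of a given length in any order. Comparing them from left to right gives
\eqref{infC}. Our proof of \eqref{infA} resembles the way in which that paper splits the
opponent's resources into an integer part, which can drop only finitely often, and
a monotone real part, together with its idea of hedging, in which both outcomes of
a round count as progress.

{\bf Other related work.}
The closest result to \eqref{infA} and \eqref{infB} is that of \citet{BLiu26},
which is the case of bounded redundancy and random oracles. They also proceed
through a finite game. What we need, beyond a winning strategy in such a game, is
one whose depth is polynomial in the space available to the coder.
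Allocation games on trees that are won by a recursion through many scales go
back to \citet{Gac83} and \citet{Day11}. On the positive side, \citet{Zhao26}
showed that every sequence is $K$-reducible to one of effective dimension 1.

For left-c.e.\ reals, \citet{BL06} constructed one that no \emph{left-c.e.}\
random real computes with constant redundancy, and \citet{BFL16} determined the
redundancy needed when the oracle is Chaitin's $\Omega$. In
\citet[Theorem 9.13.2]{DH10} there is a sequence that no \emph{complex} oracle
computes with constant redundancy. As far as we know, the case of a left-c.e.\
message and an arbitrary random oracle had not been decided, even for constant
redundancy. Theorem~\ref{lce} implies the theorems of \citet{BL06} and
\citet{DH10} just quoted.

{\bf Outline of our presentation.}
Decoders and their granular capital are introduced in \S\ref{prelim}. The formal
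statements are in \S\ref{results}, where \eqref{infA} and \eqref{infB} become
Theorem~\ref{advice} and \eqref{infC} becomes Theorem~\ref{lce}. The latter is
proved in the same section, while the former occupies \S\ref{crowd}. We end in
\S\ref{concl} with the questions that remain.

\section{Decoders, granularity and traps}\label{prelim}
We write $C$ and $K$ for plain and prefix-free complexity, and logarithms are in
base 2. A sequence $Y$ is \emph{random} if $K(Y\restr_n)\geq n-O(1)$. It is
\emph{complex} if $K(Y\restr_n)\geq h(n)$ for all $n$, for some \emph{order}
$h$, that is, some computable, nondecreasing and unbounded function. We use the
Kraft--Chaitin theorem: if $(y_i,\ell_i)$ is a c.e.\ list of requests with
$\sum_i 2^{-\ell_i}\leq 1$, then $K(y_i)\leq \ell_i+O(1)$. See \citet{DH10} for
this background. Throughout, $g:\Nat\to\Nat$ is computable and nondecreasing, and
$\gamma_n=2^{-g(n)}$ is the \emph{granule} at length $n$.

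\subsection{Decoding with redundancy and advice}
\begin{defi}[Decoders and codes]
A \emph{$(k,g)$-decoder} is a uniformly c.e.\ family that assigns to each
string $y$ of length $n+g(n)$ a list $L(y)$ of at most $k$ strings of length $n$.
A \emph{code} of a string $x$ is a string $y$ of length $|x|+g(|x|)$ such that
\[
x\restr_i\ \in L(y\restr_{i+g(i)})\qquad\text{for all } i\leq |x|.
\]
We say that $X$ is \emph{$(k,g)$-decoded from $Y$} if, for some $(k,g)$-decoder,
$Y\restr_{n+g(n)}$ is a code of $X\restr_n$ for every $n$.
\end{defi}
A computation of $X$ from $Y$ with redundancy $g$ yields a $(1,g)$-decoding. More
generally, $X$ is $(k,g)$-decoded from $Y$ for some $k$ if and only if
\[
C\big(X\restr_n\ \big|\ Y\restr_{n+g(n)}\big)=O(1).
\]
Indeed, a bound $c$ gives lists of size less than $2^{c+1}$, and conversely a member
of a list is described by its position in the enumeration. For $g=0$ this is the
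relation $X\leq_{rK}Y$. We fix an effective listing $(L_i)$ of the uniformly c.e.\
families of sets of strings. Given $k$ and $g$, we regard $L_i$ as a
$(k,g)$-decoder by keeping only the first $k$ strings of the correct length in each
list.

If $X$ is left-c.e., then by the Solovay completeness of $\Omega$ we can compute from
$\Omega\restr_{n+O(1)}$ a lower approximation of $X$ with error less than $2^{-n}$.
This leaves two possibilities for $X\restr_n$. So $X\leq_{rK}\Omega$, which is the
last entry of Table~\ref{summary}.

\subsection{The capital of a decoder and how to exhaust it}
Given a $(1,g)$-decoder, let $M(x)$ be $\gamma_{|x|}$ times the number of codes of
$x$. As in \citet{BLT16}, this is a granular supermartingale:
\begin{equation}\label{capital}
M(x)\in\gamma_{|x|}\cdot\Nat,\qquad M(x)\leq 2^{|x|},\qquad
M(x0)+M(x1)\leq 2M(x).
\end{equation}
The first two properties are immediate. For the third, let $n=|x|$. The strings $x0$
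and $x1$ have no code in common, each of their codes extends a code of $x$, and a code of
$x$ has $2\gamma_n/\gamma_{n+1}$ extensions of the relevant length.

By \eqref{capital}, lower bounds on $M$ pass from long strings to short ones, and
can be rounded up at every step.

\begin{defi}[Traps]\label{trap}
Let $Z$ be a finite prefix-free set of extensions of $\sigma$, with a positive
integer \emph{quota} $q(z)$ for each $z\in Z$. Define the \emph{demand} $D$ as follows:
\begin{itemize}
\item $D(z)=q(z)\cdot\gamma_{|z|}$ for $z\in Z$, and $D(x)=0$ if $x$ is
incomparable with every member of $Z$;
\item if $x$ is a proper prefix of a member of $Z$, then $D(x)$ is the least multiple
of $\gamma_{|x|}$ that is at least $(D(x0)+D(x1))/2$.
\end{itemize}
We call $(Z,q)$ a \emph{$g$-trap above $\sigma$} if $D(\sigma)>2^{|\sigma|}$. Given
$h:\Nat\to\Nat$, its \emph{$h$-cost} is
$\sum_{z\in Z} q(z)\cdot 2^{-h(|z|+g(|z|))}$.
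\end{defi}

\begin{lem}\label{caught}
For every $g$-trap $(Z,q)$ and every $(1,g)$-decoder, some $z\in Z$ has fewer than
$q(z)$ codes.
\end{lem}
\begin{proof}
Otherwise $M\geq D$ on $Z$. By \eqref{capital} and backward induction, $M\geq D$ on all
prefixes of members of $Z$. Then $M(\sigma)>2^{|\sigma|}$, contrary to \eqref{capital}.
\end{proof}
Definition~\ref{trap} and Lemma~\ref{caught} only involve the values of $g$ up to the
largest length in $Z$. Being a trap can be decided from these values.

\section{The effect of advice and of monotone approximation}\label{results}
The following is the formal version of \eqref{infA} and \eqref{infB}. Let
$\epsilon_k=6^{-k-2}$.

\begin{thm}[Redundancy under bounded advice]\label{advice}
There is a sequence $X\leq_T\emptyset'$ such that, whenever $X$ is $(k,g)$-decoded
from $Y$, at least one of the following holds:
\begin{enumerate}[\hspace{0.5cm}(a)]
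\item $g(n)>\epsilon_k\log n$ for all but finitely many $n$;
\item $K(Y\restr_n)\leq n-\epsilon_k\log n$ for infinitely many $n$.
\end{enumerate}
Moreover, the sequences with this property form a comeager class.
\end{thm}

Clause (b) fails if $K(Y\restr_n)\geq n-o(\log n)$, and in particular if $Y$ is
random. Next we state \eqref{infC}, with a stronger conclusion for constant
redundancy.

\begin{thm}[Redundancy for left-c.e.\ reals]\label{lce}
There is a left-c.e.\ real $X$ such that, whenever $X$ is $(1,g)$-decoded from $Y$:
\begin{enumerate}[\hspace{0.5cm}(a)]
\item if $\sum_n 2^{-g(n)}=\infty$, then $Y$ is not random;
\item if $g$ is constant, then $Y$ is not complex.
\end{enumerate}
\end{thm}

The matching upper bound is the theorem of \citet{BL18}: if
$\sum_n 2^{-g(n)}<\infty$, then every sequence is computable from a random one with
redundancy $g$. Combining it with the two theorems, we get the new entries of
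Table~\ref{summary}.

\begin{coro}
Let $g$ be computable and nondecreasing.
\begin{enumerate}[\hspace{0.5cm}(i)]
\item The statement that every $X$ has a random $Y$ with
$C(X\restr_n\mid Y\restr_{n+g(n)})=O(1)$ is false if $\liminf_n g(n)/\log n=0$, and
true if $\liminf_n g(n)/\log n>1$.
\item Every left-c.e.\ real is computable from a random sequence with redundancy $g$ if
and only if $\sum_n 2^{-g(n)}<\infty$.
\end{enumerate}
\end{coro}

\subsection{Cheap traps from a timid saving strategy}
Consider the strategy that, at each step, stakes half a granule on outcome 1 and
saves another half. If the granules have infinite sum, its savings ruin it on almost
every path. Yet a granular supermartingale cannot distinguish it from a fair strategy,
because the half granule that is saved comes back in the rounding.

\begin{lem}[Traps under coarse granularity]\label{coarse}
Suppose that $\sum_n\gamma_n=\infty$ and let $h(n)=n$. Above every string there are
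$g$-traps of arbitrarily small $h$-cost.
\end{lem}
\begin{proof}
Given $\sigma$, let $c=2^{|\sigma|}+1$. Define $G$ on the extensions of $\sigma$ by
$G(\sigma)=c$ and
\[
G(x1)=G(x),\qquad G(x0)=\max\{G(x)-\gamma_{|x|},\,0\}.
\]
Since $g$ is nondecreasing, $G(x)$ is always a multiple of $\gamma_{|x|}$. Take $N$ so
large that $S=\sum_{|\sigma|\leq n<N}\gamma_n$ is at least $4c$. Let $Z$ consist of
the extensions $z$ of $\sigma$ of length $N$ with $G(z)>0$, and let
$q(z)=G(z)/\gamma_N$.

We show that $D(x)\geq G(x)$, by backward induction on $|x|\leq N$. This is clear if
$|x|=N$ or $G(x)=0$. Otherwise $x$ is a proper prefix of a member of $Z$, and
\[
D(x)\geq \big(G(x0)+G(x1)\big)/2=G(x)-\gamma_{|x|}/2.
\]
Both $D(x)$ and $G(x)$ are multiples of $\gamma_{|x|}$, so $D(x)\geq G(x)$. Hence
$D(\sigma)\geq c$ and $(Z,q)$ is a trap.

Let $z$ be a uniformly distributed extension of $\sigma$ of length $N$, and let $V$ be
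the sum of the $\gamma_n$ with $|\sigma|\leq n<N$ and $z(n)=0$. Then $V$ has mean $S/2$
and variance at most $S/4$. If $z\in Z$ then $V<c\leq S/4$, which by Chebyshev's
inequality has probability at most $4/S$. So the $h$-cost is
\[
\sum_{z\in Z}G(z)\cdot 2^{-N}\leq c\cdot 2^{-|\sigma|}\cdot 4/S\leq 8/S,
\]
which tends to $0$ as $N$ grows.
\end{proof}

With a constant granule, the members of the trap can be spread over very different
lengths. The rounding argument is the one that underlies
\citet[Theorem 9.13.2]{DH10}.

\begin{lem}[Traps under constant granularity]\label{constant}
Suppose that $g$ is constant and $h$ is an order. Above every string there are
$g$-traps of arbitrarily small $h$-cost.
\end{lem}
\begin{proof}
Let $r$ be the value of $g$ and $\gamma=2^{-r}$. We show by induction on $j$ that for
all $x$ and $\delta>0$ there is a finite prefix-free set of extensions of $x$, with
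quotas, that has $h$-cost at most $\delta$ and demand $D(x)\geq j\gamma$. The lemma
follows by taking $j\gamma>2^{|x|}$.

For $j=0$ use the empty set. For $j+1$ choose $d\geq 1$ with
$(j+1)\cdot 2^{-h(|x|+d+r)}\leq\delta/2$. Give $x1^d$ the quota $j+1$, and for each
$i<d$ add the set obtained from the induction hypothesis for $x1^i0$ and
$\delta/(2d)$. If $D(x1^{i+1})\geq(j+1)\gamma$, then $D(x1^i)\geq(j+\frac12)\gamma$,
which rounds up to $(j+1)\gamma$. So $D(x)\geq (j+1)\gamma$.
\end{proof}

\subsection{Visiting a trap from left to right: proof of Theorem~\ref{lce}}
We have a requirement $R_e$ for each tuple $e=\langle i,a,b,p\rangle$. It concerns the
decoder $L_i$ with lists of size 1, and the partial computable functions
$g=\varphi_a$ and $h=\varphi_b$. The parameter $p$ only serves to repeat each
requirement infinitely often.

{\bf Construction.}
Each requirement works in \emph{runs}. A run has a \emph{base} $\sigma$, a
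\emph{position} extending $\sigma$, and a serial number $u\geq 1$ that no other run has.
The base of $R_0$ is the empty string, and the base of $R_{e+1}$ is the current
position of $R_e$. A run proceeds as follows.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item Take position $\sigma0$. Search for a $g$-trap $(Z,q)$ above $\sigma1$ of
$h$-cost at most $4^{-u}$, such that $g$ is defined and nondecreasing up to the largest
length in $Z$, and $h$ is defined where the cost requires it.
\item If one is found, move to the leftmost member of $Z$.
\item While at $z\in Z$, issue the request $(y,\,h(|y|)-u)$ for each of the first $q(z)$
codes $y$ of $z$ that appear. Once $q(z)$ codes have appeared, move to the next member
of $Z$ on the right.
\end{enumerate}
When $R_e$ moves, the runs of all later requirements are cancelled and new ones are
started. At stage $s$ each of $R_0,\dots,R_s$ performs one step.

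{\bf Verification.}
By Lemma~\ref{caught} a run never needs to move beyond the last member of $Z$. So each
run moves finitely often, and by induction each requirement has a final run and a
final position. These positions are the prefixes of a sequence $X$. Every move is to
an incomparable string on the right, and new runs extend their base by a zero. Hence
the position of $R_s$ at stage $s$, followed by zeros, is a nondecreasing computable
approximation of $X$, and $X$ is left-c.e.

The requests of run $u$ have weight at most $2^u\cdot 4^{-u}$, so the total weight is
at most 1. Thus $K(y)\leq h(|y|)-u+O(1)$ for every string $y$ requested by run $u$,
with a constant that does not depend on the run.

Now let $X$ be $(1,g)$-decoded from $Y$ by $L_i$. In case (a) let $h(n)=n$, and in case
(b) let $h$ be any order. For each $p$, consider the final run of the requirement for
$L_i,g,h,p$. By Lemma~\ref{coarse} or Lemma~\ref{constant} it finds a trap. Its final
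position $z$ is a prefix of $X$ that has fewer than $q(z)$ codes, so all codes of $z$ are
requested. One of them is a prefix of $Y$. The serial numbers of these runs are
unbounded, so
\[
\inf_n\big(K(Y\restr_n)-h(n)\big)=-\infty.
\]
In case (a) this says that $Y$ is not random. In case (b), as $h$ was arbitrary, it
says that $Y$ is not complex. \qed

\section{Bounded advice and nested crowding: proof of Theorem~\ref{advice}}\label{crowd}
When $k\geq 2$ the same code can serve both $x0$ and $x1$. The inequality
$M(x0)+M(x1)\leq 2M(x)$ then fails, and traps are of no use. One form of granularity
survives. A string takes up a whole place on a list, however few of its extensions are
actually coded through that place.

{\bf Intuitive outline.}
We play against a coder who must supply codes on demand, while we may discard a
small set of codes for good. The basic task is to force the coder to give most
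strings of a set $W$ a code outside a given region $H$. This is easy if all lists in
$H$ are already full, and we proceed by induction on the number of places left on them.

Let $R$ be the part of $H$ in which $W$ already has codes. Choose a set $S$ of
extensions of $W$ that has small measure, but is scattered so that it meets every
cylinder of some intermediate length. After a little discarding, every list in $R$
has one place occupied by $W\setminus S$. From the point of view of $S$ there is one
place fewer, so by induction we can force $S$ out of $R$. At the intermediate length
this looks as if a constant fraction of $W$ had received new codes. We are then hedged.
If the new codes lie outside $H$, we have advanced on the task. If they lie inside $H$,
then $R$ has grown by a fixed amount, which can happen only a bounded number of times.

The gain is visible only up to the intermediate length, so each round has to use
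shorter strings than the previous one. The number of rounds is polynomial in the
ratio of the sizes of $H$ and $W$. With redundancy $r$ this ratio starts at about $2^r$,
which is the source of the logarithm in Theorem~\ref{advice}.

\subsection{The coding game}\label{game}
Fix integers $k\geq 1$, $r\geq 0$ and $N$. For $n\leq N$, an \emph{address} of level $n$
is a string of length $n$, and a \emph{cell} of level $n$ is a string of length $n+r$.
Cells of level $N$ are called \emph{leaves}, and a cell is identified with the set of
leaves that extend it. An address or cell of level $n$ has \emph{weight} $2^{-n}$. We
write $\wt{\cdot}$ for the total weight of a set of leaves, or of a set of addresses of
one level. The set of all leaves has weight $2^r$.

There are two players, the \emph{tester} and the \emph{coder}. At each move the tester
either \emph{discards} some leaves, or \emph{queries} an address $x$ of level $N$. A leaf
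that has not been discarded is \emph{live}. The coder must answer a query with a live
leaf $y$. Then, for every $n\leq N$, the address $x\restr_n$ becomes permanently
\emph{linked} to the cell of level $n$ that contains $y$. She must respect the rule:
\begin{equation}\label{rule}
\text{no cell is ever linked to more than $k$ addresses.}
\end{equation}
The coder loses if she leaves a query unanswered. Note that a link between an address
and a cell implies a link between their ancestors at each smaller level.

\begin{defi}[Crowding]
Let $W$ be a set of addresses of level $n$. An address is \emph{inside} $W$ if it
extends a member of $W$. A set $H$ of leaves is \emph{$j$-crowded for $W$ up to level
$b$} if, for each live leaf $y\in H$ and each level $\ell\in[n,b]$, the cell of level
$\ell$ containing $y$ is linked to at least $j$ addresses that are not inside $W$.
\end{defi}
Crowding is preserved by all later moves. Define exponents by $e_k=0$ and
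$e_j=6e_{j+1}+6$, so that $e_0=6+6^2+\dots+6^k<6^{k+1}$.

\begin{lem}[Eviction in polynomial depth]\label{evict}
Let $0\leq j\leq k$, let $T\geq 64k$ be a power of $2$, and let $n+T^{e_j}\leq N$. Suppose
that, at some point of the game:
\begin{enumerate}[\hspace{0.5cm}(i)]
\item $W$ is a nonempty set of addresses of level $n$;
\item $H$ is a union of cells of level $n$, and $\wt{H}\leq T\cdot\wt{W}$;
\item $H$ is $j$-crowded for $W$ up to level $n+T^{e_j}$.
\end{enumerate}
Then the tester has a strategy, computable from these data, that discards weight at
most $\wt{W}/T$ and, if all its queries are answered, ends after finitely many moves
with at least half of the members of $W$ linked to cells outside $H$.
\end{lem}

The proof is by downward induction on $j$. If $j=k$, the tester queries one extension of
each member of $W$ and discards nothing. If an answer were in $H$, its cell of level $n$
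would be linked to $k$ addresses outside $W$ and to a member of $W$, contrary to
\eqref{rule}. So every member of $W$ is linked to a cell outside $H$. The next two
subsections give the induction step.

\subsection{The tester's strategy: formal construction for Lemma~\ref{evict}}\label{strategy}
Let $j<k$ and assume the lemma for $j+1$. A member of $W$ is \emph{evicted} if it is
linked to a cell outside $H$. For $\ell\geq n$, let $R_\ell$ be the union of the cells
of level $\ell$ in $H$ that are currently linked to an address inside $W$. These sets
grow with time, and at any time $R_{\ell+1}\subseteq R_\ell$. The other parameters are
listed in Table~\ref{params}.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\toprule
$w=\wt{W}$ & weight of the addresses to be evicted\\
$d=4\log T$ & length of the suffix that defines a scattered set\\
$T'=T^6$ & parameter of the recursive calls\\
$B=d+(T')^{e_{j+1}}$ & number of levels used by one round\\
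$b$ & largest level that is still available\\
\bottomrule
\end{tabular}
\caption{Parameters for the induction step of Lemma~\ref{evict}.}\label{params}
\end{table}

{\bf Construction.}
Start with $b=n+T^{e_j}$. As long as fewer than half of the members of $W$ are evicted,
let $a=b-B$ and play one of the following two kinds of round.

\emph{Idle round.} If $\wt{R_a\setminus R_b}>w/T^3$, make no move and replace $b$ by $a$.

\emph{Active round.} Otherwise, for each string $v$ of length $d$ let
\[
S_v=\{\,xuv\ :\ x\in W\text{ is not evicted and }|u|=a-n\,\}.
\]
Let $P_v$ be the union of those cells of level $b$ in $R_b$ for which every linked
address inside $W$ is inside $S_v$. Then do the following.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item Choose $v$ with $\wt{P_v}$ least, and discard $(R_a\setminus R_b)\cup P_v$.
\item Let $H'$ be the present value of $R_a$. Play the strategy of the lemma for $j+1$,
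with $T'$, $S_v$ and $H'$ in place of $T$, $W$ and $H$.
\item Replace $b$ by $a$.
\end{enumerate}

\subsection{Verification of the strategy: concluding the proof of Lemma~\ref{evict}}
The next two lemmas concern a single active round with $a\geq n$. We then count the
rounds, and find that $a\geq n$ holds in all of them.

\begin{lem}[The recursive call]\label{call}
The hypotheses of Lemma~\ref{evict} for $j+1$ hold at step (2). The round discards weight
at most $3w/T^3$.
\end{lem}
\begin{proof}
The members of $S_v$ have level $n'=a+d$, and $n'+(T')^{e_{j+1}}=b\leq N$. The members of
$W$ that are not evicted have weight more than $w/2$, and $2^d=T^4$. So
$\wt{S_v}>w/(2T^4)$, and
\[
\wt{H'}\leq Tw\leq 2T^5\,\wt{S_v}\leq T'\,\wt{S_v}.
\]
Also $H'$ is a union of cells of level $a$, and hence of cells of level $n'$. This gives
(i) and (ii).

For (iii), let $y\in H'$ be live after step (1), and let $\ell\in[n',b]$. Then
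$y\in R_b\setminus P_v$. So the cell of level $b$ containing $y$ is linked to an address
that is inside $W$ but not inside $S_v$. Since $\ell\geq n'$, the prefix of length $\ell$
of this address is also inside $W$ and not inside $S_v$, and it is linked to the cell of
level $\ell$ containing $y$. As $H'\subseteq H$, that cell is linked to $j$ further
addresses, which are not inside $W$. Hence $H'$ is $(j+1)$-crowded for $S_v$ up to level $b$.

Each cell of level $b$ in $R_b$ is linked to some address inside $W$, and the $T^4$ sets
$S_v$ are pairwise disjoint. So the sets $P_v$ are pairwise disjoint subsets of $H$, and
the chosen one has weight at most $Tw/T^4$. Step (1) therefore discards at most $2w/T^3$,
and step (2) discards at most $\wt{S_v}/T'\leq w/T^3$.
\end{proof}

\begin{lem}[Both outcomes are progress]\label{hedge}
During a completed active round, either the weight of the evicted members of $W$ grows
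by at least $w/8$, or $\wt{R_a}$ grows by at least $w/(8k)$.
\end{lem}
\begin{proof}
After step (2), at least half of the members of $S_v$ are linked to cells outside $H'$.
Let $Q$ be the set of their prefixes of length $a$. Deleting the suffix $v$ is a bijection
from $S_v$ onto the addresses of level $a$ that extend members of $W$ not evicted at the
start of the round. Hence $\wt{Q}>w/4$. Since $H'$ is a union of cells of level $a$, each
member of $Q$ is linked to a cell of level $a$ outside $H'$.

Suppose that the members of $Q$ linked to cells outside $H$ have weight at least $w/8$.
The members of $W$ that they extend are newly evicted and have weight at least $w/8$.

Otherwise, the members of $Q$ linked to cells in $H\setminus H'$ have weight at least
$w/8$. By \eqref{rule}, the cells to which they are linked have weight at least $w/(8k)$.
These cells now belong to $R_a$, whose value at the start of the round was $H'$.
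\end{proof}

{\bf Counting the rounds.}
Consider $\wt{R_b}$, for the current value of $b$. It never decreases, since $R_b$ only grows
when links are added or $b$ is lowered, and it is at most $\wt{H}\leq Tw$. An idle round
raises it by more than $w/T^3$, so there are at most $T^4$ idle rounds. An active round with
the second outcome of Lemma~\ref{hedge} raises it by at least $w/(8k)$, so there are at most
$8kT$ of those. After four active rounds with the first outcome, half of $W$ is evicted and
the strategy stops. As $T\geq 64k$, the number of active rounds, including one in progress, is at most
\[
8kT+5\leq 13kT\leq T^2/4.
\]
So at most $2T^4$ rounds are ever started. Since $d\leq T$, we have
\[
2T^4B\leq 2T^4(T+1)\,T^{6e_{j+1}}\leq T^{6e_{j+1}+6}=T^{e_j},
\]
and by induction on the rounds $a\geq n$ holds in each of them. By Lemma~\ref{call}, the
total weight discarded is at most $(T^2/4)\cdot 3w/T^3<w/T$. If all queries are answered,
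the strategy stops, and it does so only when half of the members of $W$ are evicted. This
proves Lemma~\ref{evict}. \qed

\subsection{From the game to the sequence: concluding the proof of Theorem~\ref{advice}}
Fix a string $\sigma$, a decoder $L_i$, a list size $k$ and an index $a$ with $g=\varphi_a$.
For an integer $m$ let
\[
N=2^m,\qquad r=g(N),\qquad t=\big\lfloor (m-1)/6^{k+1}\big\rfloor .
\]
Call $m$ \emph{suitable} if $g$ is defined and nondecreasing on $[0,N]$, and
\begin{equation}\label{suit}
|\sigma|+i+k+a\leq\log m,\qquad 2^t\geq 64k,\qquad r+|\sigma|\leq t.
\end{equation}
This is a c.e.\ condition. Suppose that $g$ is total and nondecreasing, and that clause (a)
of Theorem~\ref{advice} fails. If $g(n)\leq\epsilon_k\log n$ and $m=\lfloor\log n\rfloor$,
then $g(2^m)\leq\epsilon_k(m+1)$, whereas $t\geq 6\epsilon_k(m-1)-1$. So in this case there
are infinitely many suitable $m$, whatever $\sigma$ is.

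\begin{lem}[One diagonalization]\label{once}
Given $\sigma,i,k,a$ and a suitable $m$, we can find with oracle $\emptyset'$ an extension $x$
of $\sigma$ of length $N$ with the following property. Every string $y$ of length $N+r$ that is
a code of $x$ for $L_i$ satisfies $K(y)\leq N-t+O(\log m)$, where the constant is absolute.
\end{lem}
\begin{proof}
Play the game of \S\ref{game}. The coder answers a query $x$ by waiting for a code of $x$
that is a live leaf, and playing the first one that appears. She obeys \eqref{rule}. Indeed,
for $n\leq N$ we have $g(n)\leq r$, so all addresses linked to a cell $v$ of level $n$ belong
to the single list $L_i(v\restr_{n+g(n)})$.

The tester follows Lemma~\ref{evict} with $j=0$, $T=2^t$, $W=\{\sigma\}$, and $H$ the set of
all leaves. By \eqref{suit} we have $\wt{H}=2^r\leq T\cdot 2^{-|\sigma|}$, and
$|\sigma|+T^{e_0}\leq \log m+2^{m-1}\leq N$. Crowding is vacuous for $j=0$, so the lemma
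applies. As there are no cells outside $H$, the strategy cannot reach its goal. Hence some
query $x$ is never answered, and $\emptyset'$ can find it. All queries of the strategy are
inside $W$, so $x$ extends $\sigma$.

Every code of $x$ has been discarded, since otherwise the query would be answered. The
discarded leaves have weight at most $1/T$, so there are at most $2^{N-t}$ of them. They can
be enumerated from $\sigma,i,k,a,m$, and by \eqref{suit} these parameters have a prefix-free
description of length $O(\log m)$. A discarded leaf is determined by the parameters and by its
position in the enumeration, written with $N-t$ bits.
\end{proof}

We build $X$ by finite extensions, with one step for each tuple $\langle i,k,a,p\rangle$. If
$\sigma$ is the current prefix of $X$, we ask $\emptyset'$ whether there is a suitable $m>p$.
If there is, we extend $\sigma$ to the string $x$ of Lemma~\ref{once}. If not, we append a
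zero. Clearly $X\leq_T\emptyset'$.

Suppose that $X$ is $(k,g)$-decoded from $Y$ by $L_i$, where $g=\varphi_a$, and that clause
(a) fails. Then a suitable $m>p$ is found for every $p$. For this $m$ let $n=N+r$. The string
$Y\restr_n$ is a code of $X\restr_N$, and $\log n\leq m+1$. By Lemma~\ref{once},
\[
K(Y\restr_n)\leq n-6\epsilon_k m+O(\log m)\leq n-\epsilon_k\log n,
\]
provided that $p$ is large enough. So clause (b) holds.

Finally, fix $i,k,a,p$ such that $\varphi_a$ is total and nondecreasing and fails clause (a).
Every string has an extension given by Lemma~\ref{once} with $m>p$, so these extensions
generate a dense open set. The last paragraph applies to every sequence in the intersection
of these countably many sets. This concludes the proof of Theorem~\ref{advice}. \qed

\section{Conclusion and brief discussion}\label{concl}
The overhead of coding into random sequences comes from the indivisibility of codewords, and
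we have examined two ways in which one might hope to escape it. Restricting the message to a
left-c.e.\ real leaves the threshold $\sum_n 2^{-g(n)}<\infty$ exactly where it was, because
the strategy that exploits the granularity can be fixed in advance. Letting each codeword serve
boundedly many messages leaves the redundancy logarithmic, because the places on the lists are
again indivisible and can be filled one after another. Only the combination of the two removes
the overhead.

Our constant $\epsilon_k$ tends to zero as $k$ grows, and we do not know whether this is
necessary. It is consistent with our results that redundancy $\epsilon\log n$ suffices for every
$\epsilon>0$ once the lists are long enough. It is equally consistent that the condition
$\sum_n 2^{-g(n)}<\infty$ remains necessary for lists of any bounded size.

Two further questions concern redundancy zero. Theorem~\ref{advice} shows that the $rK$-upper
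bounds of some sequences are all compressible by $\Omega(\log n)$ bits infinitely often, but the
true amount may be much larger. In particular, we ask whether the theorem of \citet{Zhao26} on
upper bounds of dimension 1 holds for $rK$-reducibility. Lastly, our strategy relies on the list
bound \eqref{rule} holding at every cell. The relation $K(X\restr_n)\leq K(Y\restr_n)+O(1)$ gives
no such bound, and whether every $X$ satisfies it for some random $Y$ remains, to our knowledge,
open.

\end{document}
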